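# Smoothing for the porous medium equation on Cartan–Hadamard manifolds: the sharp constant and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillo and Muratori proved that solutions of $u_t=\Delta u^m$, $m>1$, on a Cartan–Hadamard manifold with a spectral gap decay at least like $(\log t/t)^{1/(m-1)}$. We find the optimal constant in this estimate, with a bounded remainder. We then remove the spectral hypothesis: on every Cartan–Hadamard manifold the optimal $L^1$–$L^\infty$ rate is either Euclidean or $t^{-1/(m-1)}$ up to logarithms, and the volumes of balls decide which. The tools are a two-sided formula for the rate on arbitrary complete manifolds and a new isoperimetric gap theorem.

## 1. Introduction

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $d\ge2$. Fix $m>1$ and write $n=m-1$ throughout. We consider
$$u_t=\Delta(|u|^{m-1}u),\qquad u(0)=u_0\in L^1(M).$$
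As in [GM], the solution is the one obtained from Dirichlet problems on an exhaustion of $M$. Put
$$\mathcal S(t)=\sup\{\|u(t)\|_\infty:\ \|u_0\|_1\le1\}.$$
By scaling, the best possible smoothing estimate is $\|u(t)\|_\infty\le\|u_0\|_1\,\mathcal S(t\|u_0\|_1^n)$.

### Known results

On every Cartan–Hadamard manifold, $\mathcal S(t)\le Ct^{-d/(dn+2)}$. For $d\ge 3$ this bound is equivalent to the Euclidean Sobolev inequality; see [Sü] and the references there. The main theorem of Grillo and Muratori [GM, Theorem 2.1] assumes in addition a spectral gap,
$$\Lambda\|f\|_2^2\le\|\nabla f\|_2^2\quad\text{for all }f\in C_c^\infty(M),\qquad\Lambda>0.\tag{1.1}$$
It states that
$$\mathcal S(t)^n\le C(d,m,\Lambda)\,\frac{\log(2+t)}t,\tag{1.2}$$
with an unspecified constant. Vázquez [V1] had found this rate on $\mathbb H^d$, together with the precise asymptotics there.

Other work covers Faber–Krahn hypotheses [AT], compactly supported or radial data under radial curvature bounds [GMV, MR], fractional diffusion [BBGM], and nonnegative Ricci curvature [GMP]. Under $\sec\le-k<0$ one can compare with hyperbolic space, by barriers or through the recently announced generalized Cartan–Hadamard isoperimetric inequality [O]. No such comparison follows from (1.1) alone.

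On the geometric side, Wenger [W] proved that filling functions of CAT(0) spaces are sub-Euclidean at and above the asymptotic rank, without a rate. Peteranderl [P] upgraded sub-Euclidean to linear, assuming finite asymptotic Nagata dimension. That assumption holds for Cartan–Hadamard 3-manifolds [JL]; to my knowledge it is open for $d\ge4$. Without it, Stadler [St] constructed singular CAT(0) spaces whose top-dimensional filling function is sub-Euclidean but at least $cv\log v$.

### New results

**Theorem 1 (sharp constant).** *On a Cartan–Hadamard manifold satisfying (1.1), for all $t>0$,*
$$\|u(t)\|_\infty^{m-1}\le\frac{\log\big(1+\Lambda^{1+dn/2}\,t\,\|u_0\|_1^{m-1}\big)+C_{d,m}}{4m(m-1)\Lambda\,t}.\tag{1.3}$$
*As $t\to\infty$ this is optimal up to the additive constant. On $\mathbb H^d$, where $4\Lambda=(d-1)^2$, one has $4mn\Lambda\,t\,\mathcal S(t)^n=\log t+O(1)$.*

The coefficient of the logarithm depends only on $m$ and $\Lambda$. Estimate (3.4) below is a version with no curvature assumption.

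Let $\omega_d$ be the volume of the Euclidean unit ball. Balls in a Cartan–Hadamard manifold satisfy $|B(x,R)|\ge\omega_dR^d$. We call $M$ **uniformly non-flat** if there are $R,\delta>0$ such that
$$|B(x,R)|\ge(1+\delta)\,\omega_dR^d\quad\text{for all }x\in M.\tag{1.4}$$

**Theorem 2 (dichotomy).** *Let $M$ be any Cartan–Hadamard manifold.*

*(a) If $M$ is not uniformly non-flat, then $\mathcal S(t)\asymp t^{-d/(dn+2)}$ for all $t>0$, with constants depending only on $d,m$.*

*(b) If $M$ is uniformly non-flat, then*
$$\frac ct\le\mathcal S(t)^{m-1}\le C\,\frac{(\log t)^\nu}t\qquad(t\ge2),$$
*where $\nu=3d^2+7d+1$. If the Ricci curvature is bounded below, one can take $\nu=3$.*

*Case (b) occurs whenever $\inf_x\int_{B(x,r_0)}|\mathrm{Scal}|>0$ for some $r_0$, and in particular whenever $\mathrm{Scal}\le-k<0$.*

Thus the decay exponent always exists and takes one of only two values. For the exponent $1/(m-1)$, the hypothesis $\sec\le-k$ of [GM] can be replaced by a bound on the scalar curvature, even an averaged one.

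For a smooth, relatively compact open set $\Omega$, let $w_\Omega$ solve $-\Delta w_\Omega=1$ in $\Omega$ with zero boundary values. Define
$$T(v)=\sup_{|\Omega|\le v}\max w_\Omega,\qquad V(t)=\sup\{v>0:\ v^nT(v)\le t\},$$
with $\sup\emptyset=0$ and $1/0=\infty$.

**Theorem 3 (the rate on any manifold).** *With no curvature assumption, for all $t>0$,*
$$\frac{n\,m^{-m/n}}{V(t)}\le\mathcal S(t)\le\frac{(m/n)^{1/n}}{V(t)}.$$
*In particular, for $\nu\ge0$, one has $\mathcal S(t)^n=O((\log t)^\nu/t)$ as $t\to\infty$ if and only if $T(v)=O((\log v)^\nu)$ as $v\to\infty$.*

The case $\nu=1$ gives a necessary and sufficient condition for (1.2) at large times.

**Theorem 4 (isoperimetric gap).** *On a uniformly non-flat Cartan–Hadamard manifold, every smooth bounded open set satisfies*
$$|\partial\Omega|\ge\frac{c\,|\Omega|}{\log^\kappa(2+|\Omega|)},\qquad\kappa=\frac{d(3d+7)}2,$$
*with $c=c(d,R,\delta)>0$. If $\mathrm{Ric}\ge-K$, this holds with $\kappa=1$ and with $c$ depending also on $K$.*

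No Nagata dimension hypothesis is needed. When that hypothesis holds, [P] improves Theorem 4 to a linear inequality, and Theorem 1 then applies by Cheeger's inequality. I do not know whether uniform non-flatness implies (1.1) for $d\ge4$, and I do not claim that the logarithmic exponents in Theorems 2 and 4 are optimal.

## 2. Proof of Theorem 3

By comparison and approximation, it suffices to prove upper bounds for *Dirichlet solutions*. By this we mean solutions on a smooth bounded domain, with zero boundary values and bounded data $u_0\ge0$.

We use their standard properties [V2], whose proofs are the same on Riemannian domains:

- They are strong solutions, continuous up to the boundary for $t>0$, and $u^m(t)\in H_0^1$.
- Their $L^1$ and $L^\infty$ norms do not increase.
- The function $tu^n$ is nondecreasing in $t$ (Bénilan–Crandall). Hence $-\Delta u^m\le u/(nt)$ in distributions at each time.

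The idea of combining the last inequality with potential theory comes from Bonforte and Vázquez [BV]. We apply it on superlevel sets.

**Lemma 2.1.** *If $u$ is a Dirichlet solution, $k>0$ and $|\{u(t)>k\}|\le v$, then*
$$\|u(t)\|_\infty^n\le k^n+\frac{T(v)}{nt}.$$

*Proof.* We may assume $N=\|u(t)\|_\infty>k$. For $k'\in(k,N)$, choose a smooth open set $\Omega$ with
$$\{u(t)\ge k'\}\subset\Omega\Subset\{u(t)>k\}.$$
The function $u(t)^m-Nw_\Omega/(nt)$ is subharmonic in $\Omega$ and at most $k'^m$ on $\partial\Omega$. So $N^m\le k'^m+NT(v)/(nt)$. Divide by $N$ and let $k'\downarrow k$. ∎

Taking $k=1/v$ and using Chebyshev's inequality gives
$$\mathcal S(t)^n\le v^{-n}+\frac{T(v)}{nt}\qquad(v>0).\tag{2.1}$$
For $v<V(t)$ the right side is at most $(m/n)v^{-n}$. This proves the upper bound.

Now let $v>V(t)$. There is $\Omega$ with $|\Omega|\le v$ and $\max w_\Omega>tv^{-n}$. Let $u$ be the Dirichlet solution in $\Omega$ with constant datum $K=m^{-1/n}/v$, whose mass is at most $1$. With $\mathcal G=(-\Delta_\Omega)^{-1}$,
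$$\|u(t)\|_\infty w_\Omega\ge\mathcal Gu(t)=Kw_\Omega-\int_0^tu^m\,ds\ge Kw_\Omega-tK^m.$$
At a maximum point of $w_\Omega$ this gives
$$\|u(t)\|_\infty\ge K(1-K^nv^n)=n\,m^{-m/n}/v.$$
The solution on $M$ with datum $K\mathbf 1_\Omega$ dominates $u$. Letting $v\downarrow V(t)$ proves the lower bound.

For the last assertion, one direction is (2.1) with $v=t^{1/n}$. Conversely, the decay bound gives $V(t)^n\ge ct/(\log t)^\nu$ for large $t$. Taking $t=Cv^n(\log v)^\nu$ with $C$ large, we get $V(t)>v$ for large $v$. Hence $T(v)\le C(\log v)^\nu$. ∎

We next bound $T$ by isoperimetry. A **weight** is a nonzero, nonnegative, compactly supported Lipschitz function $\rho$. Put
$$\varepsilon(\rho)=\frac{\int|\nabla\rho|}{\int\rho},\qquad h(v)=\inf\{\varepsilon(\rho):\ |\{\rho>0\}|\le v\}.$$

**Lemma 2.2.** $T(v)\le2\sum_{j\ge0}h(2^{-j}v)^{-2}$.

*Proof.* This is the usual level-set iteration. Suppose $k\ge0$ and $|\{w_\Omega>k\}|\le v'$, and put $\rho=(w_\Omega-k)_+$. Then $\int|\nabla\rho|^2=\int\rho$, so
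$$h(v')\int\rho\le\int|\nabla\rho|\le\Big(v'\int\rho\Big)^{1/2}.$$
Thus $\int\rho\le v'h(v')^{-2}$, and so $|\{w_\Omega>k+2h(v')^{-2}\}|\le v'/2$. Iterate, starting from $k=0$ and $v'=v$. ∎

On a Cartan–Hadamard manifold, $|\partial\Omega|\ge c_d|\Omega|^{1-1/d}$ (see [C]). The coarea formula and Lemma 2.2 give
$$h(v)\ge c_dv^{-1/d},\qquad T(v)\le C_dv^{2/d}.\tag{2.2}$$

## 3. Proof of Theorem 1

The main step is a dimension-free estimate for the distribution function.

**Proposition 3.1.** *On any $M$ satisfying (1.1), for all $t>0$ and $\sigma\ge1$,*
$$\big|\{4m\Lambda t\,|u(t)|^n>\sigma\}\big|\le C_m(\Lambda t)^{1/n}\|u_0\|_1\,e^{-\sigma}.$$

*Proof.* We may take $u$ to be a Dirichlet solution. The statement is invariant under rescaling the metric and time, so assume $4m\Lambda=1$. Constants in this proof depend only on $m$.

**Step 1: a convex functional.** Put $\gamma=1+1/n$ and $s_0=100\gamma$. Fix $t_*>0$ and $\sigma\ge s_0$. For a value $k$ of the solution, write $p=k^n$ and $s=tp$. Define
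$$\beta(s)=\frac{32\gamma}{s^2}+\frac1{20}\operatorname{sech}\frac{s-\sigma}{10},\qquad b(s)=\int_s^\infty\beta,\qquad H(p)=\operatorname{sech}\Big(\log\frac{pt_*}\sigma\Big),$$
$$G(t,p)=s+b(s)-\gamma\log t+\log H(p).$$
On $[1,\infty)$, the function $b$ and its derivatives are bounded uniformly in $\sigma$. Also $\log H(p)=a(\log p)$ with $|a'|,|a''|\le1$.

Fix a smooth function $\chi$ equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. Set
$$\Psi(t,k)=\chi(s)e^{G/2},\qquad\Phi(t,k)=\int_0^k(k-j)\frac{\Psi_k(t,j)^2}{mj^n}\,dj,\qquad E=\frac{\Psi^2}{4m}-\Phi_t.$$
All three vanish for $s\le1$. In particular $\Phi_k(t,u)$ and $\Psi(t,u)$ are Lipschitz functions of $u^m$ and lie in $H_0^1$. Testing the equation with $\Phi_k(t,u)$ and using (1.1),
$$\frac d{dt}\int\Phi(t,u)=\int\Phi_t(t,u)-\int|\nabla\Psi(t,u)|^2\le-\int E(t,u).$$
Since $\Phi\ge0$, and $\Phi(t,u)=0$ for $t\le\|u_0\|_\infty^{-n}$, we obtain
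$$\int_0^{2t_*}\!\!\int E(t,u)\,dx\,dt\le0.\tag{3.1}$$

**Step 2: $E$ is convex in $k$ where $s\ge s_0$.** In this region,
$$\partial_k^2=n^2k^{n-2}\big(p\,\partial_p^2+(2-\gamma)\partial_p\big),\qquad\Phi_{kk}=\frac{n^2}{4m}k^{n-2}G_p^2e^G.$$
Therefore
$$E_{kk}=\frac{n^2}{4m}k^{n-2}e^G\Big[p(G_p^2+G_{pp})+(2-\gamma)G_p-G_tG_p^2-2G_pG_{pt}\Big].$$
With $N=1-\beta+a'/s$, the derivatives are
$$G_p=tN,\qquad pG_{pp}=t\Big(\frac{a''-a'}s-s\beta'\Big),$$
$$tG_t=s(1-\beta)-\gamma,\qquad G_{pt}=1-\beta-s\beta'.$$
So the bracket equals $tB$, where
$$B=s\beta N^2+s\beta'(2N-1)+2N\beta+\gamma N(N-1)+\frac{a''-a'}s.$$
For $s\ge s_0$ we have $0<\beta\le0.06$, $|\beta'|\le\beta/10$ and $0.93\le N\le1.01$. Hence
$$B\ge\tfrac34s\beta-2\gamma\beta-\frac{4\gamma}s\ge\tfrac12s\beta,$$
where the last step uses $s\ge100\gamma$ and $\beta\ge32\gamma/s^2$. Thus
$$E_{kk}\ge c\,k^{-2}s^2\beta(s)\,e^s\,t^{-\gamma}H(p)\qquad(s\ge s_0).\tag{3.2}$$

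**Step 3: a lower bound for $E$.** Where $1\le s\le s_0$, the function $\Psi$ and its derivatives of order at most two in $k\partial_k$ and $t\partial_t$ are bounded by $C(t^{-\gamma}H(1/t))^{1/2}$. Therefore $|E_{kk}|\le Ck^{-2}t^{-\gamma}H(1/t)$ there. The integral of this bound over $k\ge t^{-1/n}$ is $CH(1/t)/t$.

If $t\in[t_*,2t_*]$ and $s\in[\sigma,\sigma+1]$, then $H(p)\ge c$ and $\beta(s)\ge c$. So (3.2) gives $E_{kk}\ge ck^{-2}\sigma^2e^\sigma t^{-\gamma}$ there. The $k$-intervals corresponding to $s\in[\sigma,\sigma+1]$ and to $s\in[\sigma+1,\sigma+2]$ both have length comparable to $k/\sigma$.

Inserting these bounds in $E(t,k)=\int_0^k(k-j)E_{kk}(t,j)\,dj$ yields
$$E(t,k)\ge c\,e^\sigma t^{-\gamma}\,\mathbf 1_{\{t_*\le t\le2t_*,\ tk^n\ge\sigma+2\}}-Ck\,\frac{H(1/t)}t.\tag{3.3}$$

**Step 4: conclusion.** We have $\int_0^\infty H(1/t)\,dt/t=\pi$, and $tu^n$ is nondecreasing in $t$. So (3.1) and (3.3) imply
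$$e^\sigma t_*^{-1/n}\,\big|\{t_*u(t_*)^n\ge\sigma+2\}\big|\le C\|u_0\|_1.$$
This proves the proposition at levels at least $s_0+2$. At levels in $[1,s_0+2]$ it follows from Chebyshev's inequality. ∎

**The upper bound.** Given $v>0$, choose
$$\sigma=\max\big\{1,\ \log\big(C_m(\Lambda t)^{1/n}\|u_0\|_1/v\big)\big\}.$$
The set in Proposition 3.1 then has volume at most $v$. Lemma 2.1 gives, on every $M$ satisfying (1.1),
$$\|u(t)\|_\infty^n\le\frac{\log\big(1+\Lambda t\,(\|u_0\|_1/v)^n\big)+C_m'+4m\Lambda T(v)}{4mn\Lambda t}.\tag{3.4}$$
This is useful as soon as $T(v)<\infty$ for one $v$. By Theorem 3, that condition is necessary for $\mathcal S$ to be finite at any time. On a Cartan–Hadamard manifold, take $v=\Lambda^{-d/2}$ and use (2.2) to get (1.3).

**Sharpness.** We modify Vázquez's asymptotic profile [V1] into a subsolution on $\mathbb H^d$. In the variables $\Pi=\frac mn\,tu^n$ and $\tau=\log t$, the equation reads
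$$\Pi_\tau=n\Pi\Delta\Pi+|\nabla\Pi|^2+\Pi.$$
Let $\varphi(r)$ be the smooth radial solution of $\Delta\varphi=1$ with $\varphi(0)=0$. Then $\varphi'=\frac1{d-1}+O(e^{-r})$. The function $\eta=(\cosh r)^{-1/2}$ satisfies
$$-\Delta\eta=\tfrac12\big(d-\tfrac32\tanh^2r\big)\eta\ge\eta/4.$$
With $c_0=(n(d-1))^{-2}$ and $K$ to be chosen, put
$$\Pi=\Big(c_0\tau-\frac\varphi n+\frac{1+K(1-\eta)}\tau\Big)_+.$$
For $\tau\ge K$, on $\{\Pi>0\}$ we have
$$\Pi_\tau\le c_0-\tau^{-2},\qquad n\Pi\Delta\Pi+\Pi\ge\frac{nK\Pi\eta}{4\tau},\qquad|\nabla\Pi|^2\ge c_0-C_1\eta,$$
with $C_1$ independent of $K$.

Take $K=8C_1/(nc_0)$. The subsolution inequality then holds where $\Pi\ge c_0\tau/2$. Elsewhere $r\ge c\tau$, so $C_1\eta\le\tau^{-2}$ for large $\tau$, and it holds there too.

The corresponding function $u^m$ is $C^1$ across the free boundary. We therefore have a weak subsolution for large $t$, compactly supported at each time, with $tu^n\ge\log t/(mn(d-1)^2)$ at the origin. Comparison, a time shift and scaling give
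$$mn(d-1)^2\,t\,\mathcal S(t)^n\ge\log t-C.\qquad∎$$

## 4. Proof of Theorem 4

From now on $M$ is a Cartan–Hadamard manifold. Write $r_y=\operatorname{dist}(y,\cdot)$. We use the following standard comparison facts:

- $\exp_y$ is a diffeomorphism with 1-Lipschitz inverse.
- $\operatorname{Hess}(r_y^2/2)\ge I$.
- For a unit vector $\xi$, the Jacobian $\Theta(\xi,r)$ of the exponential map at $r\xi$ is at least $1$ and nondecreasing in $r$.

Let $d\xi$ be the probability measure on each unit tangent sphere. The geodesic flow $\phi_r$ preserves $d\xi\,dy$, so every weight satisfies
$$\iint|\rho(\exp_yr\xi)-\rho(y)|\,d\xi\,dy\le|r|\int|\nabla\rho|.\tag{4.1}$$
Call $f$ **admissible** if it is smooth, convex and 1-Lipschitz. Then $|\operatorname{Hess}f|\le\Delta f$, and integration by parts gives
$$\int\rho\,|\operatorname{Hess}f|\le\int|\nabla\rho|.\tag{4.2}$$

Rescale so that $R=1$ in (1.4). We prove
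$$h(v)\ge c\log^{-\kappa}(2+v).\tag{4.3}$$
Theorem 4 follows by approximating $\mathbf 1_\Omega$ with weights.

If $\varepsilon(\rho)$ is small, (4.2) says that admissible functions are almost affine where $\rho$ lives. We produce $d$ of them with independent gradients, and from them a ball of almost Euclidean volume. Gaining flat directions one at a time is inspired by Adams and Ballmann [AB]. The partition of unity in Lemma 4.2 is a smooth analogue of random low-diameter decompositions [Bar].

Constants depend only on $d$ unless stated otherwise. In each proof we normalize $\int\rho=1$ and write $\varepsilon=\varepsilon(\rho)$.

**Lemma 4.1.** *Suppose $\varepsilon(\rho)\le1/4$ and $|\{\rho>0\}|\le v$. Then there is a weight $\rho_0$ with $\varepsilon(\rho_0)\le6\varepsilon(\rho)$ whose support is covered by at most $2v/\omega_d$ closed balls of radius $3$.*

*Proof.* Let $X=\{y:\ |B(y,1)\cap\{\rho>0\}|\ge\omega_d/2\}$. If $y\notin X$, then $\rho\circ\exp_y$ vanishes on at least half of the unit ball of $T_yM$, because $\Theta\ge1$. So (4.1) gives $\int_{M\setminus X}\rho\le2\varepsilon$.

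Put $\rho_0=\rho\,(1-\operatorname{dist}(\cdot,X))_+$. Then $\int\rho_0\ge1/2$ and $\int|\nabla\rho_0|\le3\varepsilon$. A maximal 2-separated subset of $X$ has at most $2v/\omega_d$ points, and the closed balls of radius $3$ about them cover $\operatorname{supp}\rho_0$. ∎

**Lemma 4.2 (one more direction).** *Let $\ell\ge1$, and let $\operatorname{supp}\rho$ be covered by at most $e^\ell$ balls $\bar B(p_j,3)$. Let $0\le k<d$ and $0<\theta\le1$. Suppose $f_1,\dots,f_k$ are admissible and*
$$|\nabla f_1\wedge\dots\wedge\nabla f_k|\ge\theta\quad\text{on }\operatorname{supp}\rho,$$
*the empty wedge being $1$. If $\varepsilon(\rho)\le c\theta$, there are an admissible $f_{k+1}$ and a weight $\rho'$ supported in $\operatorname{supp}\rho$ such that*
$$|\nabla f_1\wedge\dots\wedge\nabla f_{k+1}|\ge\frac\theta{192\,\ell}\ \text{ on }\operatorname{supp}\rho',\qquad\varepsilon(\rho')\le\frac{C\ell^2}\theta\,\varepsilon(\rho).$$

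*Proof.* Near $\operatorname{supp}\rho$, let $P$ be the orthogonal projection onto $\{\nabla f_1,\dots,\nabla f_k\}^\perp$. On $\operatorname{supp}\rho$, the matrix $A$ with columns $\nabla f_i$ has least singular value at least $\theta/C$. Differentiating $PA=0$ and $P^2=P$ gives
$$|\nabla P|\le C\theta^{-1}\sum_i|\operatorname{Hess}f_i|.$$
By (4.2), for a suitable $C_0$,
$$\int|\nabla\rho|+\int\rho\,\big(|\nabla P|+|\operatorname{div}P|\big)\le\eta:=C_0\varepsilon/\theta.\tag{4.4}$$
Set $D=1/(12\eta)$ and $\lambda=4\ell/D=48\ell\eta$. The smallness hypothesis ensures $D\ge6$. With $r_j=r_{p_j}$, define
$$\chi_j=\frac{e^{-\lambda r_j}}{\sum_ie^{-\lambda r_i}},\qquad g_j=\sqrt{D^2+r_j^2},\qquad q_j=|P\nabla g_j|\le1.$$
Then $\sum_j\chi_j=1$ and $|\nabla\chi_j|\le2\lambda\chi_j$. On $\operatorname{supp}\rho$,
$$\sum_{j:\,r_j>D}\chi_j\le e^{\ell-\lambda(D-3)}\le e^{-\ell}<\tfrac12.$$
Each $g_j$ is admissible, with $\operatorname{Hess}g_j\ge D^2g_j^{-3}I$. This is at least $I/(3D)$ where $r_j\le D$. Since $P\ne0$, on $\operatorname{supp}\rho$ we get
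$$\sum_j\chi_j\operatorname{tr}(P\operatorname{Hess}g_j)\ge\frac1{6D}=2\eta.$$
Multiply by $\rho$, use the identity
$$\operatorname{tr}(P\operatorname{Hess}g_j)=\operatorname{div}(P\nabla g_j)-\langle\operatorname{div}P,\nabla g_j\rangle,$$
and integrate by parts. By (4.4) we obtain $2\eta\le\eta+2\lambda\sum_j\int\rho\chi_jq_j$. That is,
$$\sum_j\int\rho\chi_jq_j\ge2\tau,\qquad\tau:=\frac1{192\,\ell}.$$

Put $\rho_j'=\rho\chi_j(q_j-\tau)_+$. Then $\sum_j\int\rho'_j\ge\tau$. We have $|\nabla q_j|\le|\nabla P|+|\operatorname{Hess}g_j|$. Applying (4.2) to each weight $\rho\chi_j$ gives
$$\sum_j\int|\nabla\rho'_j|\le2\sum_j\int|\nabla(\rho\chi_j)|+\int\rho|\nabla P|\le2(\varepsilon+2\lambda)+\eta\le C\ell\eta.$$
Hence some nonzero $\rho'_j$ has $\varepsilon(\rho'_j)\le C\ell^2\eta$. Take $\rho'=\rho'_j$ and $f_{k+1}=g_j$. The norm of the wedge is multiplied by $q_j$, which is at least $\tau$ on $\operatorname{supp}\rho'$. ∎

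**Lemma 4.3 (a full frame gives an almost Euclidean ball).** *Assume (1.4) with $R=1$. Suppose $f_1,\dots,f_d$ are admissible and*
$$J:=|\nabla f_1\wedge\dots\wedge\nabla f_d|\ge\theta>0\quad\text{on }\operatorname{supp}\rho.$$
*Then $\varepsilon(\rho)\ge c(d,\delta)\,\theta^{d+2}$.*

*Proof.* Let $L=C_2/\theta\ge1$, with $C_2$ fixed below. Put $Q=[0,L]^d$ and $\alpha=L^{d+2}\varepsilon$. We must bound $\alpha$ from below, so we may assume it is small. For $a\in Q$, the function $f_a=\sum_ia_if_i$ is convex and $|\nabla f_a|\le dL$.

**Step 1: resolvents.** For $0\le s\le1$, let $E_s(z)=\exp_z(s\nabla f_a(z))$. The equation $E_s(z)=y$ says exactly that $z$ is the unique critical point of the strongly convex function $sf_a+r_y^2/2$.

So $E_s$ is a smooth bijection whose inverse is the resolvent of $sf_a$. Resolvents of continuous convex functions on Hadamard spaces are 1-Lipschitz [Bač, §2.2]. Hence $E_s$ is a diffeomorphism with $\operatorname{Jac}E_s\ge1$.

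Write $z(y,a)=E_1^{-1}(y)$. The gradient of $f_a+r_y^2/2$ at $z(y,a')$ has norm at most $\sqrt d\,|a-a'|$. By strong convexity, $a\mapsto z(y,a)$ is therefore $\sqrt d$-Lipschitz.

**Step 2: the frame is almost parallel.** Let $\Gamma$ denote parallel transport along the geodesic from $z=z(y,a)$ to $y$, and put
$$e(y,a)=\sum_i|\nabla f_i(y)-\Gamma\nabla f_i(z)|\le2d.$$
For any compactly supported Lipschitz function or vector field $W$,
$$\int|W(E_1z)-\Gamma W(z)|\,dz\le dL\int_0^1\!\!\int|\nabla W|(E_sz)\,dz\,ds\le dL\int|\nabla W|.$$
Apply this to $W=\rho$ and to $W=\rho\nabla f_i$. In the second case $\int|\nabla W|\le2\varepsilon$ by (4.2). We get
$$\int\rho(E_1z)\,e(E_1z,a)\,dz\le CL\varepsilon$$
and
$$\int\rho(E_1z)\,(\operatorname{Jac}E_1-1)\,dz=1-\int\rho(E_1z)\,dz\le dL\varepsilon.$$
Changing variables gives $\int\rho(y)e(y,a)\,dy\le CL\varepsilon$. Integrating over $Q$, we find a point $y$ with $\rho(y)>0$ and
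$$\int_Qe(y,a)\,da\le CL^{d+1}\varepsilon.\tag{4.5}$$
Fix this $y$, and write $z(a)=z(y,a)$.

**Step 3: the image of $z$ contains a unit ball.** Define maps into $T_yM$ by
$$Aa=-\nabla f_a(y),\qquad F(a)=\exp_y^{-1}z(a)=-\Gamma\nabla f_a(z(a)).$$
The linear map $A$ has $\|A\|\le\sqrt d$ and $|\det A|=J(y)\ge\theta$, so $\|A^{-1}\|\le C/\theta$. For $C_2$ large, depending only on $d$, the set $A(Q)$ therefore contains a closed ball $\bar B(\xi_0,2)$.

The map $F-A$ is $2\sqrt d$-Lipschitz, and $|F(a)-Aa|\le Le(y,a)$. By (4.5), its $L^1(Q)$ norm is at most $C\alpha$. For small $\alpha$ it follows that
$$\sup_Q|F-A|\le\zeta:=C\alpha^{1/(d+1)}\le1.$$
Let $U=A^{-1}\bar B(\xi_0,1+\zeta)\subset Q$. For $\xi\in B(\xi_0,1)$, the map $\xi'\mapsto\xi+\xi'-F(A^{-1}\xi')$ sends $\bar B(\xi_0,1+\zeta)$ into itself. By Brouwer's theorem it has a fixed point, so $\xi\in F(U)$.

Since $\exp_y^{-1}$ is 1-Lipschitz, the point $x=\exp_y\xi_0$ satisfies
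$$B(x,1)\subset\exp_yB(\xi_0,1)\subset z(U).$$

**Step 4: volume.** Differentiating the critical point equation in $a_i$ gives
$$\operatorname{Hess}(f_a+r_y^2/2)\,\partial_{a_i}z=-\nabla f_i(z).$$
This Hessian is at least $I$. So the Jacobian of $a\mapsto z(a)$ is at most $J(z(a))\le J(y)+e(y,a)$. By (1.4) and (4.5),
$$(1+\delta)\omega_d\le|B(x,1)|\le J(y)|U|+\int_Qe(y,a)\,da\le\omega_d(1+\zeta)^d+C\alpha.$$
Hence $\alpha\ge c(d,\delta)$. ∎

**Proof of (4.3).** Put $\ell=\log(e+2v/\omega_d)$. Suppose a weight satisfies $|\{\rho>0\}|\le v$ and $\varepsilon(\rho)\le c'\ell^{-\kappa}$, with $c'$ small.

Apply Lemma 4.1 once and then Lemma 4.2 $d$ times. After $k$ applications of Lemma 4.2 we have a weight $\rho_k$ and a wedge bound $\theta_k$ with
$$\theta_k=(192\,\ell)^{-k},\qquad\varepsilon(\rho_k)\le Cc'\,\ell^{\,k(k+3)/2-\kappa}.$$
The smallness hypothesis of Lemma 4.2 holds at every step if $c'$ is small. Since $\kappa=d(d+3)/2+d(d+2)$, we end with $\varepsilon(\rho_d)\le Cc'\theta_d^{d+2}$. For small $c'=c'(d,\delta)$ this contradicts Lemma 4.3. ∎

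**Proof of (4.3) with $\kappa=1$ when $\mathrm{Ric}\ge-K$.** We average over the geodesic flow, in the spirit of Croke [C]. Constants may now depend on $\delta$ and $K$. We first show that
$$\Theta(\xi,r+s)\ge\Theta(\xi,r)\,\Theta(\phi_r\xi,s).\tag{4.6}$$
Let $Y_t$ be the normal Jacobi tensor along the geodesic with $Y_t(t)=0$ and $Y_t'(t)=I$. Constancy of Wronskians gives
$$Y_0(r+s)=Y_r(r+s)\,(U_-+U_+)\,Y_0(r).$$
Here $U_-$ and $U_+$ are the shape operators, at time $r$, of the spheres centred at the two endpoints. Since $U_-\ge I/r$ and $U_+\ge I/s$, taking determinants proves (4.6).

By Bishop's comparison, $\psi=\log\Theta(\cdot,1)$ takes values in a bounded interval $[0,b]$. By (1.4) and monotonicity, $\int\Theta(\xi,1)\,d\xi\ge1+\delta$ at every point. Hence $\int\psi\,d\xi\ge\delta':=\delta e^{-b}$ at every point.

Let $\rho$ be a weight with $|\{\rho>0\}|\le v$. We may assume $\varepsilon\le\delta'/(16b)$. Let $N\ge1$ be the largest integer with $(N+1)\varepsilon\le\delta'/(8b)$. Choose $(y,\xi)$ at random with law $\rho(y)\,d\xi\,dy$. By (4.1), the law of $\phi_r\xi$ differs from this law by at most $r\varepsilon$ in $L^1$.

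Consequently $Z=\sum_{j=0}^{N-1}\psi(\phi_j\xi)\in[0,bN]$ has mean at least $\delta'N/2$. So $Z\ge\delta'N/4$ with probability at least $\delta'/(4b)$.

For each $r\in[N,N+1]$, the event $\rho(\exp_yr\xi)=0$ has probability at most $\delta'/(8b)$. Also $\Theta(\xi,r)\ge e^Z$ by (4.6). Polar coordinates about $y$ now give
$$v\ge d\,\omega_d\;\mathbb E\int_N^{N+1}\mathbf 1_{\{\rho(\exp_yr\xi)>0\}}\,\Theta(\xi,r)\,r^{d-1}dr\ge c\,e^{\delta'N/4}.$$
Hence $1/\varepsilon\le C\log(2+v)$. ∎

## 5. Proof of Theorem 2

**(a)** For every $R$ there is a ball $B=B(x,R)$ with $|B|\le2\omega_dR^d$. Put $\rho=(R-r_x)_+$. Since $\int|\nabla w_B|^2=\int w_B$,
$$\omega_d(R/2)^{d+1}\le\int\rho=\int\langle\nabla w_B,\nabla\rho\rangle\le(\max w_B)^{1/2}|B|.$$
Thus $\max w_B\ge c_dR^2$. Together with (2.2), this gives $T(v)\asymp v^{2/d}$ for all $v$. Hence $V(t)\asymp t^{d/(dn+2)}$, and Theorem 3 applies.

**(b)** In Lemma 2.2, use (4.3) for the $O(\log(2+v))$ terms with $2^{-j}v\ge1$, and use (2.2) for the others. This gives
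$$T(v)\le C\log^{2\kappa+1}(2+v).$$
The upper bound follows from (2.1) with $v=t^{1/n}$, and $\nu=2\kappa+1$. The lower bound follows from Theorem 3, since $V(t)^n\le\max\{1,t/T(1)\}$.

**The scalar curvature criterion.** Rescale so that $r_0=1$, and let $\mu=\inf_x\int_{B(x,1)}|\mathrm{Scal}|>0$.

Along a radial geodesic, let $U$ be the shape operator of the distance spheres, and put $W=U-I/r\ge0$. Then $\operatorname{tr}W=\partial_r\log\Theta$. The Riccati equation and the inequality $\operatorname{tr}W^2\le(\operatorname{tr}W)^2$ give
$$(r\Theta)''\ge r\Theta\,|\mathrm{Ric}(\phi_r\xi,\phi_r\xi)|.$$
Since $\Theta\ge1$, integrating twice yields
$$\Theta(\xi,1)-1\ge\int_0^1r(1-r)\,|\mathrm{Ric}(\phi_r\xi,\phi_r\xi)|\,dr.$$
Fix $x$, and integrate over the unit tangent bundle of $B(x,2)$. For $r\le1$, its image under $\phi_r$ contains the unit tangent bundle of $B(x,1)$. Therefore
$$\int_{B(x,2)}\int\big(\Theta(\xi,1)-1\big)\,d\xi\,dy\ge\frac\mu{6d}.$$

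If $|B(x,2)|\ge2\cdot2^d\omega_d$, then monotonicity of $\Theta$ gives $|B(x,R)|\ge2\omega_dR^d$ for all $R\ge2$.

Otherwise some $y\in B(x,2)$ has $\int\Theta(\xi,1)\,d\xi\ge1+c_d\mu$. Then, for $R\ge3$,
$$|B(x,R)|\ge|B(y,R-2)|\ge(1+c_d\mu)\,\omega_d\big((R-2)^d-1\big).$$
In both cases (1.4) holds for a large $R$ and a small $\delta$ depending only on $d$ and $\mu$. ∎

## References

- [AB] S. Adams, W. Ballmann, *Amenable isometry groups of Hadamard spaces*, Math. Ann. 312 (1998).
- [AT] D. Andreucci, A. F. Tedeev, *Optimal decay rate for degenerate parabolic equations on noncompact manifolds*, Methods Appl. Anal. 22 (2015).
- [Bač] M. Bačák, *Convex Analysis and Optimization in Hadamard Spaces*, De Gruyter, 2014.
- [Bar] Y. Bartal, *Probabilistic approximation of metric spaces and its algorithmic applications*, FOCS 1996.
- [BBGM] E. Berchio, M. Bonforte, G. Grillo, M. Muratori, *The fractional porous medium equation on noncompact Riemannian manifolds*, arXiv:2109.10732.
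- [BV] M. Bonforte, J. L. Vázquez, *A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains*, Arch. Ration. Mech. Anal. 218 (2015).
- [C] C. Croke, *A sharp four dimensional isoperimetric inequality*, Comment. Math. Helv. 59 (1984).
- [GM] G. Grillo, M. Muratori, *Smoothing effects for the porous medium equation on Cartan–Hadamard manifolds*, arXiv:1506.08216.
- [GMP] G. Grillo, D. D. Monticelli, F. Punzo, *The porous medium equation on noncompact manifolds with nonnegative Ricci curvature: a Green function approach*, arXiv:2402.18706.
- [GMV] G. Grillo, M. Muratori, J. L. Vázquez, *The porous medium equation on Riemannian manifolds with negative curvature. The large-time behaviour*, arXiv:1604.06126.
- [JL] M. Jørgensen, U. Lang, *Geodesic spaces of low Nagata dimension*, Ann. Fenn. Math. 47 (2022).
- [MR] M. Muratori, A. Roncoroni, *Sobolev-type inequalities on Cartan–Hadamard manifolds and applications to some nonlinear diffusion equations*, arXiv:1805.02726.
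- [O] OpenAI, *Generalized Cartan–Hadamard isoperimetry and Euclidean equality rigidity*, preprint, September 2026. See also M. Agnoletto, M. F. Da Silva, S. Nardulli, R. Resende, *The generalized Cartan–Hadamard conjecture*, arXiv:2610.37817.
- [P] J. W. Peteranderl, *Linear isoperimetric filling inequalities in Hadamard spaces at and above the asymptotic rank*, arXiv:2608.26059.
- [St] S. Stadler, *CAT(0) spaces without linear filling at the asymptotic rank*, arXiv:2609.33633.
- [Sü] P. Sürig, *Long time upper bounds for solutions of Leibenson's equation on Riemannian manifolds*, arXiv:2604.23227.
- [V1] J. L. Vázquez, *Fundamental solution and long time behavior of the porous medium equation in hyperbolic space*, J. Math. Pures Appl. 104 (2015).
- [V2] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
- [W] S. Wenger, *The asymptotic rank of metric spaces*, Comment. Math. Helv. 86 (2011).
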